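\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\pf}{\noindent{\it\bfseries Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf Exact multiplicity of solutions to the Falkner--Skan equation with an adverse pressure gradient on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the solutions of the Falkner--Skan equation $f'''+ff''+\beta(1-f'^2)=0$ on the half line for $\beta<0$. Stewartson (Proc. Cambridge Philos. Soc. {\bf 50} (1954) 454--465) found numerically that, above the separation value $\beta_*\approx-0.1988$, the attached boundary layer is accompanied by a second one with reversed flow. We prove that this picture is exact. Among the profiles that approach the outer flow exponentially and without overshoot, there are precisely two for $\beta_*<\beta<0$, one for $\beta=\beta_*$ and none for $\beta<\beta_*$. We obtain the corresponding count for every $\beta<0$ and every rate of suction or injection. We also show that the symmetric wake exists precisely for $-\frac12<\beta<0$ and is unique, and we prove the $|\beta|^{3/4}$ law of Brown and Stewartson for the reversed wall shear. The proofs combine a singular phase plane analysis at the far field with a monotonicity property of the return map across the region of reversed flow.
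\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

We study the Falkner--Skan equation on the half line,
\begin{equation}\label{FS}
f'''+ff''+\beta(1-f'^2)=0,\qquad x>0,
\end{equation}
with the far field condition
\begin{equation}\label{far}
f'(x)\to1,\qquad x\to+\infty,
\end{equation}
and with either the \emph{wall} condition
\begin{equation}\label{wall}
f(0)=\alpha,\qquad f'(0)=0,
\end{equation}
or the \emph{wake} condition
\begin{equation}\label{wake}
f(0)=f''(0)=0.
\end{equation}
Here $f$ is the stream function and $f'$ is the tangential velocity. The constant $\alpha$ measures suction ($\alpha>0$) or injection ($\alpha<0$), and $\gamma:=f''(0)$ is the wall shear. We always assume $\beta<0$, which means that the pressure gradient is adverse. In this range \eqref{far} does not isolate solutions, because $f'$ may approach $1$ at an algebraic rate. Following Hartree \cite{Hartree}, we call a solution \emph{admissible} if
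\begin{gather}
f'(x)<1\quad\text{for all }x\ge0,\label{below}\\
1-f'(x)=O(\e^{-x})\quad\text{as }x\to+\infty.\label{rapid}
\end{gather}

Equation \eqref{FS} was derived in \cite{FS}. It describes the self-similar solutions of the stationary Prandtl equations under an outer flow of power type. For $\beta\ge0$ the basic theory is due to Weyl \cite{Weyl} and Coppel \cite{Coppel}. For $\beta<0$, Hartree \cite{Hartree} computed a branch of attached profiles which ends at $\beta_*\approx-0.1988$, where the wall shear vanishes. Iglisch and Kemnitz \cite{IK} and Hartman \cite[Chapter XIV]{Hartman} established the theory of such profiles, with suction and injection included.

Stewartson \cite{Stewartson} discovered numerically a second branch for $\beta_*<\beta<0$, on which $\gamma<0$ and the fluid near the wall moves upstream. He also found wake solutions, which were computed further by Kennedy \cite{Kennedy}. Brown and Stewartson \cite{BS} derived by formal matching the law $\gamma\approx-1.544|\beta|^{3/4}$ as $\beta\to0^-$. Reversed solutions were constructed by shooting by Hastings \cite{Hastings} and by Hastings and Siegel \cite{HS} when $-\beta$ is small. Yang and Lan \cite{YL} proved nonexistence results by means of singular integral equations. For $\beta=-1$ the equation can be integrated, see \cite{YC}. Solutions which violate \eqref{below} appear for more negative $\beta$, see \cite{LL,Troy}. More recently, the reversed profiles served Iyer and Masmoudi \cite{IM} as background states for Prandtl flows beyond separation.

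According to the behavior at $x=0$, there are five cases:
\begin{equation*}
\begin{aligned}
&(1)\ \ \text{wall},\ \gamma>0 &&(\text{attached flow});\\
&(2)\ \ \text{wall},\ \gamma=0 &&(\text{separation profile});\\
&(3)\ \ \text{wall},\ \gamma<0 &&(\text{reversed flow});\\
&(4)\ \ \text{wake},\ f'(0)<0 &&(\text{reversed wake});\\
&(5)\ \ \text{wake},\ f'(0)\ge0 &&(\text{forward wake}).
\end{aligned}
\end{equation*}
Cases (1) and (2) are classical. In case (3) we know of no proof that the admissible solution is unique on any interval of $\beta$, or that it ceases to exist exactly at $\beta_*$. Nor do we know of a uniqueness proof for the wake. We settle cases (3), (4) and (5) for all $\beta<0$.

Our treatment of the far field parallels the singular phase plane method which Ji, Zhang and Zhu \cite{JZZ} used to construct a degenerate stationary solution of a radiating gas model. They write the trajectory as a graph over a monotone unknown. They then obtain the trajectory entering the singular end state as a monotone limit of regular ones, and confine it between explicit barrier curves. Three features of \eqref{FS} have to be dealt with.

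\textbullet\ \ The end state is singular, and a continuum of trajectories enters it. Two barrier curves separate the admissible trajectories from the others (Lemma \ref{le-types}). This part recovers the results of \cite{IK,Hartman} in the form that we need.

\textbullet\ \ The comparison principle of the phase plane holds only where $f'\ge0$, and a reversed trajectory is not even a graph over $f'$. We cross the reversed region by varying the kinetic energy at a fixed value of the stream function, as in the von Mises transformation (see \cite{OS}). Since $f'''>0$ in that region, this variation obeys a maximum principle (Lemma \ref{le-key}). It follows that the map which sends $\gamma$ to the state where $f'$ returns to zero is monotone. This is the main new step.

\textbullet\ \ For forward wakes the same linear equation has no maximum principle. We use an explicit Sturm comparison function instead, adapted to the inflection point of the velocity (Lemma \ref{le-sturm}).

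Section \ref{sec-2} contains the phase plane analysis, some auxiliary lemmas and the main theorems. Cases (1)--(3) are treated in Section \ref{sec-3}, and cases (4) and (5) in Section \ref{sec-4}. Section \ref{sec-5} deals with the limit $\beta\to0^-$. The numerical values quoted above are not used in any proof.

\vspace{3mm}

\textbf{Notations.} We write
$$\lambda:=-\beta>0,\qquad u:=f',\qquad w:=f'',\qquad F(x):=\int_0^xf(y)\,\dd y.$$
A prime denotes the derivative in $x$. The \emph{data} of a solution are the triple $(f,u,w)$ at $x=0$. The letters $C$ and $c$ stand for positive constants.

\section{Preliminaries and Main Theorems}\label{sec-2}

Equation \eqref{FS} reads $w'=\lambda(1-u^2)-fw$. From it and its derivative we get
\begin{equation}\label{basic}
(\e^Fw)'=\lambda(1-u^2)\e^F,\qquad (\e^Fw')'=-(1+2\lambda)uw\,\e^F.
\end{equation}
In particular, a solution can be continued as long as $u$ stays bounded.

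\subsection{Construction and Properties of the Singular Trajectory}

We say that a solution is \emph{rising} at $x_0$ if $0\le u(x_0)<1$ and $w(x_0)\ge0$. By \eqref{basic}, $w>0$ for $x>x_0$, up to and including the first point where $u=1$, if there is one. Hence $u$ can serve as the independent variable (Crocco's transformation), and
\begin{equation}\label{crocco}
\frac{\dd w}{\dd u}=\frac{\lambda(1-u^2)}{w}-f,\qquad \frac{\dd f}{\dd u}=\frac uw.
\end{equation}
This system is singular at the end state $(u,w)=(1,0)$. To resolve the singularity we use
$$r:=\frac{w}{1-u}=-\big(\ln(1-u)\big)',$$
which satisfies
\begin{equation}\label{riccati}
r'=r^2-fr+\lambda(1+u).
\end{equation}
The barrier curves are $r=f/2$ and $r=f+1$.

\begin{lem}\label{le-types}
Let $f$ be rising at $x_0$. Then $u$ takes every value in $[u(x_0),1)$, and $f$ is of exactly one of the following types.

\smallskip
$\mathrm{(O)}$ $u$ reaches $1$ at a finite point, and $w>0$ there.

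\smallskip
$\mathrm{(A)}$ $u<1$ on $[x_0,\infty)$ and $1-u=x^{-2\lambda+o(1)}$ as $x\to\infty$.

\smallskip
$\mathrm{(H)}$ $u<1$ on $[x_0,\infty)$, and for $x\ge x_0$
\begin{equation}\label{barriers}
r\ge f/2\ \text{ whenever } f>\sqrt{8\lambda},\qquad r<f+1\ \text{ whenever } f\ge1.
\end{equation}
In this case $1-u$ and $w$ are $O(\e^{-cx^2})$.

\smallskip
\noindent Type $\mathrm{(A)}$ occurs if and only if, at some point $x\ge x_0$ before $u$ reaches $1$,
\begin{equation}\label{trap}
f>\sqrt{8\lambda}\quad\text{and}\quad r<f/2.
\end{equation}
\end{lem}

\pf Suppose first that $u<1$ on $[x_0,\infty)$. Then $u$ increases to some $u_\infty\in(0,1]$. If $u_\infty<1$, then $w'\ge c-Cxw$ for large $x$. A small multiple of $1/x$ is a subsolution of this inequality, so $w$ is not integrable, which is absurd. Hence $u\to1$ and $f/x\to1$.

On the curve $r=f/2$ with $f>\sqrt{8\lambda}$, \eqref{riccati} gives
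$$(r-f/2)'<-f^2/4+2\lambda<0.$$
So \eqref{trap} persists once it holds. In that case $r$ is locally bounded, and $u$ never reaches $1$. Moreover $r'\le2\lambda-fr/2$, so $r$ is bounded and $(f-r)/x\to1$. We solve $r'+(f-r)r=\lambda(1+u)$ by an integrating factor. L'H\^opital's rule then gives $xr\to2\lambda$, which is (A).

Next suppose that $f\ge1$ and $s:=r-f\ge1$ at some point. From there on,
$$s'=rs+\lambda(1+u)-u>s(s+1)-1\ge s^2.$$
Thus $r$ blows up at a finite point, which is (O).

If (O) fails and \eqref{trap} never holds, we therefore have \eqref{barriers}. The decay of $1-u$ and of $w=r(1-u)$ follows by integration. \qed

Suppose that a solution defined from $x=0$ is rising at some $x_0$, with $u<1$ on $[0,x_0]$. We then speak of its type. It satisfies \eqref{far} and \eqref{below} if and only if it is of type (A) or (H). It is admissible if and only if it is of type (H). Both (O) and \eqref{trap} are decided on a bounded interval, by a transversal crossing and by strict inequalities respectively. Hence
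\begin{equation}\label{open}
\text{types (O) and (A) are stable under small changes of the data and of }\lambda.
\end{equation}

\begin{lem}\label{le-comp}
Let $f_1,f_2$ be solutions with parameters $\lambda_1\ge\lambda_2$. Suppose that they are rising at points with the same velocity $u_*\in[0,1)$, and that at these points
$$f_1\le f_2,\qquad w_1\ge w_2.$$
Assume that at least one of the three inequalities is strict. If $f_2$ is of type $\mathrm{(O)}$ or $\mathrm{(H)}$, then $f_1$ is of type $\mathrm{(O)}$. Equivalently, if $f_1$ is of type $\mathrm{(H)}$ or $\mathrm{(A)}$, then $f_2$ is of type $\mathrm{(A)}$.
\end{lem}

\pf We regard $f_i,w_i$ as functions of $u\in[u_*,1)$ and claim that
\begin{equation}\label{order}
w_1>w_2,\qquad f_1\le f_2\qquad\text{on }(u_*,1).
\end{equation}
Suppose $w_1>w_2$ at $u_*$. By \eqref{crocco}, $f_2-f_1$ increases strictly as long as $w_1>w_2$. At a first point where $w_1=w_2$ we would have
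\begin{equation}\label{touch}
\frac{\dd(w_1-w_2)}{\dd u}=\frac{(\lambda_1-\lambda_2)(1-u^2)}{w_1}+f_2-f_1,
\end{equation}
and the right side is positive. This is impossible, so \eqref{order} holds.

In general, we increase $w_1(u_*)$ slightly and pass to the limit, using continuous dependence for \eqref{FS}. This gives $w_1\ge w_2$ and $f_1\le f_2$. If $w_1=w_2$ at an interior point, then \eqref{touch} vanishes there. Then $\lambda_1=\lambda_2$ and the two trajectories coincide, contrary to the assumption. This proves \eqref{order}.

If $f_2$ is of type (O), then $w_1$ is bounded away from zero near $u=1$, so $f_1$ is of type (O).

Let $f_2$ be of type (H), and suppose that $f_1$ is not of type (O). In the variable $t=-\ln(1-u)$,
$$\frac{\dd r}{\dd t}=r-f+\frac{\lambda(1+u)}{r},\qquad \frac{\dd f}{\dd t}=\frac ur.$$
We have $r_1>r_2$ and $r_2\to\infty$. For large $t$ it follows that
$$\frac{\dd(r_1-r_2)}{\dd t}\ge\Big(1-\frac{2\lambda_2}{r_1r_2}\Big)(r_1-r_2)\ge\frac12(r_1-r_2),$$
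so $r_1\ge c\,\e^{t/2}$. On the other hand, the upper barrier gives $r_1<f_1+1\le f_2+1=O(t)$. This is a contradiction. \qed

The singular trajectory can now be obtained as a monotone limit of the regular trajectories of type (O).

\begin{lem}\label{le-threshold}
Let $f_s$ be a family of solutions whose data depend continuously on $s$ in an interval. Suppose that for $s_1<s_2$ the pair $(f_{s_1},f_{s_2})$ satisfies the assumptions of Lemma \ref{le-comp}, and that types $\mathrm{(O)}$ and $\mathrm{(A)}$ both occur. Then there is $s_*$ such that $f_s$ is of type $\mathrm{(O)}$, $\mathrm{(H)}$ or $\mathrm{(A)}$ according as $s<s_*$, $s=s_*$ or $s>s_*$.
\end{lem}

\pf By Lemma \ref{le-comp}, the parameters of type (O) form an initial segment of the interval. Let $s_*$ be its supremum. By \eqref{open}, $f_{s_*}$ is neither of type (O) nor of type (A). Lemma \ref{le-comp} then gives type (A) for $s>s_*$. \qed

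\subsection{Construction and Properties of the Separation Profile}

We use the momentum integral in the form
\begin{equation}\label{K}
K:=w-f(1-u),\qquad K'=(1-u)\big(\lambda-(1-\lambda)u\big).
\end{equation}
Note that $K=w$ wherever $u=1$, and that $K(+\infty)=0$ for solutions of type (H).

\begin{lem}\label{le-sep}
For every $\lambda>0$ there is $\alpha_*(\lambda)>-2$ such that the solution with data $(\alpha,0,0)$ is of type $\mathrm{(O)}$, $\mathrm{(H)}$ or $\mathrm{(A)}$ according as $\alpha<\alpha_*$, $\alpha=\alpha_*$ or $\alpha>\alpha_*$. The function $\alpha_*$ is continuous and strictly increasing. It has a unique zero $\lambda_*$, and $\frac1{24}<\lambda_*<\frac12$.
\end{lem}

\pf If $\alpha>\sqrt{8\lambda}$, then \eqref{trap} holds at $x=0$. Now let $\alpha=-2$. As long as $f\le-1$, \eqref{crocco} gives $w>u$, and hence $f<-2+u$. So $w>u$ on $0<u<1$, and the type is (O). Lemma \ref{le-threshold} yields $\alpha_*$. It is continuous by \eqref{open} and strictly increasing by Lemma \ref{le-comp}.

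For $\lambda=\frac12$ we have $K'=\frac12(1-u)^2$. The solution of type (H) therefore has $-\alpha_*=K(0)<0$.

For $\lambda=\frac1{24}$, take the data $(0,0,0)$. Then $f>0$ for $x>0$, and \eqref{crocco} gives
$$w<\sqrt{2\lambda u},\qquad f>\frac{2u^{3/2}}{3\sqrt{2\lambda}}.$$
At $u=\frac12$ we find $r<2\sqrt\lambda$ and $f>1/(6\sqrt\lambda)=4\sqrt\lambda$. Thus \eqref{trap} holds, and $\alpha_*(\frac1{24})<0$. \qed

We set $\beta_*:=-\lambda_*$. This is Hartree's separation value.

\subsection{Preliminary Lemmas}

\begin{lem}\label{le-coop}
Let $h'''=a_2h''+a_1h'+a_0h+d$ on $[0,X]$, with continuous coefficients and $a_1,a_0,d\ge0$. If $h,h',h''\ge0$ at $x=0$, then the same holds on $[0,X]$, and
$$h''(x)\ge h''(0)\exp\int_0^xa_2.$$
Moreover, $h''>0$ on $(0,X]$ if $h''(0)>0$ or $a_0(0)h(0)>0$.
\end{lem}

\pf We have
$$h''(x)=h''(0)\,\e^{\int_0^xa_2}+\int_0^x\e^{\int_y^xa_2}\,(a_1h'+a_0h+d)(y)\,\dd y.$$
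Write $h'$ and $h$ as integrals of $h''$ and $h'$. All Picard iterates of the resulting system are nonnegative, and the assertions follow. \qed

Let $f_s$ be a smooth family of solutions with $\lambda$ fixed. Then $g=\partial_sf$ solves
\begin{equation}\label{lin}
g'''+fg''+2\lambda ug'+wg=0.
\end{equation}
We define
$$m:=ug'-wg,\qquad n:=wg''-w'g',$$
and, where $u\ne0$,
$$\mathcal Lh:=\e^{-F}\Big(\frac{\e^Fh'}{u}\Big)'+\Big(2\lambda+\frac{w'}{u^2}\Big)h.$$
The quantity $m$ is the variation of $u^2/2$ at fixed $f$, and $n$ is the variation of $w^2/2$ at fixed $u$.

\begin{lem}\label{le-lin}
We have
\begin{equation}\label{mn}
m'=ug''-w'g,\qquad un=wm'-w'm,\qquad (\e^Fn)'=\e^Fwm,
\end{equation}
and $\mathcal Lm=0$ where $u\neq0$. Where $w\ne0$, the values of $f$ and $w$ at a fixed velocity depend smoothly on $s$, and
\begin{equation}\label{fixedu}
\partial_sf\big|_u=-\frac mw,\qquad \partial_sw\big|_u=\frac nw.
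\end{equation}
\end{lem}

\pf The first two identities in \eqref{mn} are immediate. From \eqref{lin} and $w''=-fw'-(1+2\lambda)uw$ we get
$$n'=wg'''-w''g'=-fn+wm,\qquad m''=n+ug'''-w''g=n-fm'-2\lambda um.$$
The first formula is the last identity in \eqref{mn}. The second gives
$$\Big(\frac{m'}u\Big)'+\frac{fm'}u+2\lambda m=\frac{un-wm'}{u^2}=-\frac{w'm}{u^2},$$
that is, $\mathcal Lm=0$. Finally, a point of fixed velocity moves with speed $\partial_sx=-g'/w$, which gives \eqref{fixedu}. \qed

\begin{lem}\label{le-over}
If $\lambda\le\frac12$, no solution of type $\mathrm{(O)}$ satisfies \eqref{rapid}.
\end{lem}

\pf At the first point where $u=1$ we have $K=w>0$. By \eqref{K}, $K$ increases while $u>1$. So $u$ cannot come back to $1$, since there $K=w\le0$. Hence $K\ge c>0$ from that point on. If \eqref{rapid} held, then $f(1-u)\to0$ and $w\ge c/2$ for large $x$, which is absurd. \qed

\subsection{Main Theorems}

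In the following statements $\alpha_*=\alpha_*(-\beta)$ and $\beta_*$ are given by Lemma \ref{le-sep}.

\begin{thm}[In the case of a general wall]\label{thm-wall}
Let $\beta<0$ and $\alpha\in\mathbb R$.

\smallskip
$\mathrm{(i)}$ If $\alpha<\alpha_*$, no solution of \eqref{FS}--\eqref{wall} satisfies \eqref{below}.

\smallskip
$\mathrm{(ii)}$ If $\alpha=\alpha_*$, exactly one does. It has $\gamma=0$ and is admissible.

\smallskip
$\mathrm{(iii)}$ If $\alpha>\alpha_*$, there are numbers $\gamma_-<0<\gamma_+$ such that the solution with data $(\alpha,0,\gamma)$ satisfies \eqref{far} and \eqref{below} if and only if $\gamma_-\le\gamma\le\gamma_+$. It is admissible if and only if $\gamma=\gamma_\pm$. For $\gamma_-<\gamma<\gamma_+$ we have $1-f'=x^{2\beta+o(1)}$. For $\gamma_-\le\gamma<0$ we have $f'>-1$, and $f'$ has exactly one zero in $(0,\infty)$.

\smallskip
$\mathrm{(iv)}$ Set $\gamma_\pm=0$ for $\alpha=\alpha_*$. Then $\gamma_\pm$ are continuous in $(\alpha,\beta)$ on $\{\alpha\ge\alpha_*\}$. As functions of $\alpha$, $\gamma_+$ is strictly increasing and $\gamma_-$ is strictly decreasing.
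\end{thm}

\begin{thm}[In the case of $\alpha=0$]\label{thm-stew}
For $\beta_*<\beta<0$, the problem \eqref{FS}--\eqref{wall} with $\alpha=0$ has exactly two admissible solutions, one attached and one reversed. It has exactly one for $\beta=\beta_*$, and none for $\beta<\beta_*$. For $-\frac12\le\beta<0$ the count is unchanged if \eqref{below} is dropped from the definition of admissibility.
\end{thm}

\begin{thm}[In the case of a wake]\label{thm-wake}
Let $\beta<0$. The problem \eqref{FS}, \eqref{far}, \eqref{wake} has an admissible solution if and only if $\beta>-\frac12$, and this solution is unique. Its velocity $f'(0)$ is negative, zero or positive according as $\beta>\beta_*$, $\beta=\beta_*$ or $\beta<\beta_*$.
\end{thm}

\begin{thm}[In the case of $\alpha=0$ and $\beta\to0^-$]\label{thm-limit}
There is exactly one $\sigma_*>0$ for which the solution of
\begin{equation}\label{limit}
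G'''+GG''=1,\qquad G(0)=G'(0)=0,\qquad G''(0)=-\sigma
\end{equation}
with $\sigma=\sigma_*$ satisfies $G''<0\le G'''$ on $[0,\infty)$. The reversed admissible solution $f$ of Theorem \ref{thm-stew} satisfies
$$-\sigma_*<\frac{\gamma_-}{|\beta|^{3/4}}<0\quad\text{for }\beta_*<\beta<0,\qquad \lim_{\beta\to0^-}\frac{\gamma_-}{|\beta|^{3/4}}=-\sigma_*.$$
Let $\xi$ be the point where $f=1$. As $\beta\to0^-$, we have $\xi\to\infty$ and $f(\xi+\cdot)\to\Theta$ in $C^2_{\mathrm{loc}}(\mathbb R)$, where $\Theta$ is the unique solution of
\begin{equation}\label{chapman}
\Theta'''+\Theta\Theta''=0,\quad \Theta''>0,\quad \Theta'(-\infty)=0,\quad \Theta'(+\infty)=1,\quad \Theta(0)=1.
\end{equation}
\end{thm}

\begin{remark}
For $\beta=-1$, two integrations give $f'+\frac12f^2=\frac12(x+\gamma)^2+\frac12(\alpha^2-\gamma^2)$. Admissibility forces $\alpha^2-\gamma^2=2$. Thus $\alpha_*=\sqrt2$ and $\gamma_\pm=\pm\sqrt{\alpha^2-2}$, in agreement with \cite{YC}. The constant $\sigma_*$ is the one evaluated as $1.544$ in \cite{BS}, and $\Theta$ is Chapman's mixing layer \cite{Chapman}.
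\end{remark}

\section{Solutions along a Wall}\label{sec-3}

\subsection{Reformulation of the Problem in the Case of $\gamma<0$}

Consider the solution with data $(\alpha,0,\gamma)$, where $\gamma<0$. If $w$ never vanishes, then $u$ is negative and decreasing, so \eqref{far} fails. We may therefore restrict ourselves to
$$\mathcal R:=\{\gamma<0:\ w\text{ has a zero}\}.$$

For $\gamma\in\mathcal R$, let $x_1$ be the first zero of $w$. Then
\begin{equation}\label{turn}
-1<u(x_1)<0,\qquad w(x_1)=0.
\end{equation}
Indeed, $u(x_1)=-1$ would give $u\equiv-1$ by uniqueness. If $u$ reached $-1$ before $x_1$, then $\e^Fw$ would be negative and decreasing from there on, by \eqref{basic}.

Whenever \eqref{turn} holds, we have $w'(x_1)=\lambda(1-u^2)>0$. By \eqref{basic}, both $\e^Fw$ and $\e^Fw'$ increase for $x>x_1$ as long as $u<0$. So $u$ is convex and increasing there. It has a first zero $x_2>x_1$, and
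\begin{equation}\label{convex}
w>0,\qquad w'>0\qquad\text{on }(x_1,x_2].
\end{equation}
The solution is rising at $x_2$. Its type is determined by the \emph{return point}
$$(P,Q):=\big(f(x_2),w(x_2)\big),\qquad P<\alpha,\quad Q>0.$$
The zeros $x_1$ and $x_2$ are transversal. Hence the condition $\gamma\in\mathcal R$ is open in $(\alpha,\gamma)$, and $P,Q$ are smooth functions of $(\alpha,\gamma)$.

\begin{prop}\label{prop-return}
We have $\mathcal R=(\gamma_c,0)$ for some $\gamma_c\in[-\infty,0)$. On $\mathcal R$,
\begin{equation}\label{mono}
\partial_\gamma P>0>\partial_\gamma Q,\qquad \partial_\alpha P>0>\partial_\alpha Q.
\end{equation}
Moreover, $P\to-\infty$ as $\gamma\downarrow\gamma_c$.
\end{prop}

\subsection{\emph{A priori} Estimates}

Proposition \ref{prop-return} is proved in three lemmas.

\begin{lem}\label{le-key}
Assume \eqref{turn}, and let $g$ solve \eqref{lin} with
\begin{equation}\label{gsign}
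g(x_1)\ge0,\qquad g'(x_1)>0,\qquad g''(x_1)\ge0.
\end{equation}
Then $m(x_2)<0$ and $n(x_2)<0$.
\end{lem}

\pf At $x_1$ we have $u<0$, $w=0$ and $w'>0$. Hence
$$m=ug'<0,\qquad m'=ug''-w'g\le0,\qquad n=-w'g'<0\qquad\text{at }x_1.$$
Since $u<0$ on $[x_1,x_2)$, the equation $\mathcal Lm=0$ reads
$$\Big(\frac{\e^Fm'}{|u|}\Big)'=\e^F\Big(2\lambda+\frac{w'}{u^2}\Big)m.$$
The coefficient on the right is positive by \eqref{convex}. So $m'<0$ for $x>x_1$ as long as $m<0$. Consequently $m\le m(x_1)<0$ on $[x_1,x_2]$. By \eqref{mn}, $(\e^Fn)'=\e^Fwm\le0$ on this interval, and so $n(x_2)<0$. \qed

\begin{lem}
The inequalities \eqref{mono} hold.
\end{lem}

\pf The functions $g=\partial_\gamma f$ and $g=\partial_\alpha f$ solve \eqref{lin} with data $(0,0,1)$ and $(1,0,0)$ respectively. On $[0,x_1]$ we have $u\le0$ and $w\le0$. So Lemma \ref{le-coop} applies with $a_1=-2\lambda u$ and $a_0=-w$, and $a_0(0)=-\gamma>0$. In both cases it gives \eqref{gsign}. Now \eqref{mono} follows from Lemma \ref{le-key} and from \eqref{fixedu} at $u=0$. \qed

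\begin{lem}
The set $\mathcal R$ is an interval $(\gamma_c,0)$, and $P\to-\infty$ as $\gamma\downarrow\gamma_c$.
\end{lem}

\pf For $\gamma=0$ we have $w>0$ for small $x>0$. Hence $\mathcal R$ contains all negative $\gamma$ close to $0$.

Let $\gamma\in\mathcal R$ and $\gamma<\tilde\gamma<0$, with solutions $f$ and $\tilde f$. The difference $h=\tilde f-f$ satisfies
$$h'''=-\tilde fh''-\lambda(u+\tilde u)h'-wh,\qquad h(0)=h'(0)=0,\quad h''(0)>0.$$
As long as $w,\tilde w\le0$, Lemma \ref{le-coop} gives $\tilde w>w$ and $\tilde u\ge u>-1$. So $\tilde w$ vanishes at some $\tilde x_1<x_1$, and $\tilde\gamma\in\mathcal R$. Thus $\mathcal R=(\gamma_c,0)$.

Suppose that $P\ge-M$ on $\mathcal R$. Fix $\tilde\gamma\in\mathcal R$ and put $a=-\tilde u(\tilde x_1)>0$. For $\gamma\in(\gamma_c,\tilde\gamma)$, the comparison above shows that $u\le-a$ on $[\tilde x_1,x_1]$. Therefore
$$-M\le P<f(x_1)\le\alpha-a(x_1-\tilde x_1),$$
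and $x_1$ is bounded. On $[0,x_1]$ we have $|u|\le1$ and $-M\le f\le\alpha$. By \eqref{basic},
$$|\gamma|=\lambda\int_0^{x_1}(1-u^2)\e^F\,\dd x\le C,$$
and $w$ is uniformly bounded on $[0,x_1]$.

So $\gamma_c$ is finite. Letting $\gamma\downarrow\gamma_c$, we find that the solution with $\gamma=\gamma_c$ exists up to $\lim x_1$, and that its $w$ vanishes there. Hence $\gamma_c\in\mathcal R$, contradicting the openness of $\mathcal R$. Since $P$ is monotone, it tends to $-\infty$. \qed

\subsection{Multiplicity of the Solutions along a Wall}

\noindent{\it\bfseries Proof of Theorem \ref{thm-wall}.}
Let $\alpha\le\alpha_*$. For $\gamma>0$, we compare the data $(\alpha,0,\gamma)$ with the separation profile $(\alpha_*,0,0)$. For $\gamma\in\mathcal R$, we compare $(P,0,Q)$ with it. In both cases Lemma \ref{le-comp} gives type (O). Together with Lemma \ref{le-sep}, this proves (i) and (ii).

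Let $\alpha>\alpha_*$. Then $\gamma=0$ is of type (A). If $\gamma\ge|\alpha|+2$, then \eqref{crocco} gives $f\le\alpha+u$ and $w\ge\gamma-(|\alpha|+1)u$ as long as $w\ge1$. So $w\ge1$ up to $u=1$, and the type is (O). Lemma \ref{le-threshold} with $s=-\gamma\le0$ yields $\gamma_+>0$.

By \eqref{mono}, the return points with $\gamma\in\mathcal R$ are ordered as required in Lemma \ref{le-threshold} with $s=\gamma$. Negative $\gamma$ close to $0$ are of type (A), by \eqref{open}. For $\gamma$ close to $\gamma_c$ we have $P\le\alpha_*$, which gives type (O). Hence there is $\gamma_-\in\mathcal R$ such that the type is (O) on $(\gamma_c,\gamma_-)$, is (H) at $\gamma_-$, and is (A) on $(\gamma_-,0)$. The values $\gamma\le\gamma_c$ violate \eqref{far}. With Lemma \ref{le-types} and \eqref{turn}, this proves (iii).

For small $\varepsilon>0$, the shears $\gamma_++\varepsilon$ and $\gamma_--\varepsilon$ are of type (O). If $\alpha>\alpha_*$, the shears $\gamma_+-\varepsilon$ and $\gamma_-+\varepsilon$ are of type (A). So the continuity in (iv) follows from \eqref{open}.

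Finally, take $\alpha>\alpha_*$ and increase it slightly, keeping $\gamma=\gamma_+(\alpha)$ or $\gamma=\gamma_-(\alpha)$ fixed. The type becomes (A) by Lemma \ref{le-comp}; in the second case we also use \eqref{mono}. Hence $\gamma_+$ strictly increases and $\gamma_-$ strictly decreases. \qed

\noindent{\it\bfseries Proof of Theorem \ref{thm-stew}.}
By Lemma \ref{le-sep}, $\alpha_*$ is negative, zero or positive according as $\beta>\beta_*$, $\beta=\beta_*$ or $\beta<\beta_*$. The count therefore follows from Theorem \ref{thm-wall}. The last assertion follows from Lemma \ref{le-over}. \qed

\section{Solutions in a Wake}\label{sec-4}

\subsection{Reformulation of the Problem in the Case of $f''(0)=0$}

We consider the data $(0,b,0)$, and \eqref{below} requires $b<1$. If $b\le-1$, then $u\le-1$ throughout, by \eqref{basic}. So let $-1<b<1$. For $b\ge0$ the solution is rising at $x=0$. For $b<0$ it satisfies \eqref{turn} with $x_1=0$. In either case it has a type, which we call the type of $b$. The variation $g=\partial_bf$ has data $(0,1,0)$.

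\begin{prop}\label{prop-wake}
$\mathrm{(i)}$ If $\lambda<\lambda_*$, exactly one $b\in(-1,0)$ is of type $\mathrm{(H)}$. If $\lambda\ge\lambda_*$, none is.

\smallskip
$\mathrm{(ii)}$ At most one $b\in(0,1)$ is of type $\mathrm{(H)}$. If there is one, all smaller positive values are of type $\mathrm{(O)}$.
\end{prop}

\subsection{\emph{A priori} Estimates}

\begin{lem}\label{le-sturm}
Let $b\in(0,1)$ be of type $\mathrm{(H)}$. Then there is a point $x>0$ at which $m<0$ and $n<0$.
\end{lem}

\pf We have $u,w>0$ for $x>0$, and $w'(0)>0$. By \eqref{basic}, $\e^Fw'$ is strictly decreasing. Since $u$ is bounded, $w'$ changes sign exactly once. Let $u_i\in(0,1)$ be the velocity at this inflection point.

Direct computation with \eqref{basic} gives
$$\mathcal L(1-u^2)=\frac{1-u^2}{u^2}\,w',\qquad \mathcal L(fw)=2w'.$$
We set
$$\varphi:=1-u^2-\kappa fw,\qquad \kappa:=\frac{1-u_i^2}{2u_i^2}>0.$$
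Then
$$\mathcal L\varphi=w'\Big(\frac1{u^2}-\frac1{u_i^2}\Big)\ge0,$$
because both factors change from positive to negative at the same point. At $x=0$ we have $\varphi>0$, $m=b>0$ and $\varphi'=m'=0$. As long as $m>0$,
$$\Big(\frac{\e^F(m\varphi'-\varphi m')}{u}\Big)'=\e^Fm\,\mathcal L\varphi\ge0.$$
Thus $\varphi/m$ is nondecreasing, and $\varphi>0$, as long as $m>0$.

However, $\varphi=(1-u)(1+u-\kappa fr)$ is negative for large $x$, by \eqref{barriers}. So $m$ has a first zero. It is simple, because $\mathcal Lm=0$ is a regular equation there. At this zero $n=wm'/u<0$ by \eqref{mn}. Slightly beyond it, both $m$ and $n$ are negative. \qed

\noindent{\it\bfseries Proof of Proposition \ref{prop-wake}.}
For $b\in(-1,0)$, Lemma \ref{le-key} and \eqref{fixedu} show that the return point satisfies $\partial_bP>0>\partial_bQ$. Also $P<0$. As $b\downarrow-1$, the solution tends to $f=-x$ on bounded intervals, so $P\to-\infty$.

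If $\lambda\ge\lambda_*$, then $P<0\le\alpha_*$, and the type is (O) by Lemma \ref{le-comp}. If $\lambda<\lambda_*$, then $b$ near $-1$ is of type (O) for the same reason. Also, $b$ near $0$ is of type (A), by Lemma \ref{le-sep} and \eqref{open}. Lemma \ref{le-threshold} gives (i).

Let $b\in(0,1)$ be of type (H), and let $u_*$ be the velocity at the point given by Lemma \ref{le-sturm}. By \eqref{fixedu}, $\partial_bf>0>\partial_bw$ at this fixed velocity. By Lemma \ref{le-comp}, slightly smaller values of $b$ are of type (O), and slightly larger ones are of type (A).

The values of type (H) thus form a discrete subset of $(0,1)$, which is relatively closed by \eqref{open}. Again by \eqref{open}, the type is constant on each complementary interval. An interval between two consecutive values of type (H) would be of both types (A) and (O). This is impossible, and (ii) follows. \qed

\subsection{Existence and Uniqueness of the Wake}

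\noindent{\it\bfseries Proof of Theorem \ref{thm-wake}.}
Proposition \ref{prop-wake} (i) settles $b<0$. By Lemma \ref{le-sep}, $b=0$ is of type (H) only for $\lambda=\lambda_*$. It remains to consider $0<b<1$, for which $K(0)=0$.

If $\lambda<\lambda_*$, small $b>0$ are of type (A). By Proposition \ref{prop-wake} (ii), type (H) does not occur. By \eqref{open}, all of $(0,1)$ is then of type (A).

If $\lambda=\lambda_*$, no $b\in(0,1)$ is of type (O), since this type would persist for slightly smaller $\lambda$. By Proposition \ref{prop-wake} (ii), none is of type (H).

If $\lambda_*<\lambda<\frac12$, small $b>0$ are of type (O). For $b=\lambda/(1-\lambda)<1$, \eqref{K} shows that $K$ is negative and decreasing for $x>0$, as long as $u<1$. This excludes (O) and (H), so this $b$ is of type (A). By \eqref{open}, some intermediate value is of type (H). It is unique by Proposition \ref{prop-wake} (ii).

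If $\lambda\ge\frac12$, then $K'>0$ whenever $0<u<1$. So $K$ cannot tend to $0$, and type (H) does not occur. \qed

\section{Asymptotics to the Mixing Layer}\label{sec-5}

\subsection{Reformulation of the Problem in the Case of $\beta\to0^-$}

Let $\alpha=0$. As in \cite{BS}, we put
$$f(x)=\lambda^{1/4}G_\lambda(\lambda^{1/4}x),\qquad \gamma=-\sigma\lambda^{3/4}.$$
In this section a prime on $G$ or $G_\lambda$ denotes the derivative with respect to its own argument. Then
\begin{equation}\label{scaled}
G_\lambda'''+G_\lambda G_\lambda''=1-\lambda G_\lambda'^2,\qquad G_\lambda(0)=G_\lambda'(0)=0,\qquad G_\lambda''(0)=-\sigma,
\end{equation}
which is a regular perturbation of \eqref{limit}.

\begin{prop}\label{prop-sigma}
There is exactly one $\sigma_*>0$ for which the solution $G_*$ of \eqref{limit} satisfies $G_*''<0\le G_*'''$ on $[0,\infty)$. For $0<\sigma<\sigma_*$, the function $G''$ has a zero.
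\end{prop}

\pf Let $I$ be the set of $\sigma>0$ for which $G''$ has a zero. Let $J$ be the set of $\sigma>0$ for which $G'''$ takes a negative value before any zero of $G''$. Both sets are open; for $I$, note that $G'''=1$ wherever $G''=0$. While $G''<0$, we have
$$\big(\e^{\int G}G'''\big)'=-G'G''\,\e^{\int G}\le0.$$
So for $\sigma\in J$ the function $G''$ goes on decreasing, and $I\cap J=\emptyset$.

Small $\sigma$ belong to $I$, by continuity from $\sigma=0$. Every $\sigma\ge3$ belongs to $J$. Indeed, $G'''\le1$ while $G''<0$. Hence $G''\le-2$ on $[0,1]$, $G(1)\le-1$ and $G'''(1)\le-1$. By connectedness, some $\sigma>0$ lies outside $I\cup J$.

The values outside $I\cup J$ are exactly those for which $G''<0\le G'''$ throughout. Such a solution is global, since $-\sigma\le G''<0$. It satisfies $G\to-\infty$ and $0\le GG''\le1$, so $G''\to0$. Suppose that $\sigma_1<\sigma_2$ are two such values. Then $h=G_1-G_2$ solves
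$$h'''=-G_1h''-G_2''h.$$
Lemma \ref{le-coop} gives $h''\ge\sigma_2-\sigma_1$, contradicting $h''\to0$. So there is exactly one such value $\sigma_*$, and $I=(0,\sigma_*)$ by connectedness. \qed

\subsection{\emph{A priori} Estimates}

\begin{lem}\label{le-law}
For $0<\lambda<\lambda_*$ we have $|\gamma_-|<\sigma_*\lambda^{3/4}$. Moreover, $|\gamma_-|\lambda^{-3/4}\to\sigma_*$ as $\lambda\to0$.
\end{lem}

\pf Let $\sigma\ge\sigma_*$ in \eqref{scaled}. Then $h=G_*-G_\lambda$ solves
$$h'''=-G_\lambda h''-G_*''h+\lambda G_\lambda'^2,\qquad h(0)=h'(0)=0,\quad h''(0)\ge0.$$
By Lemma \ref{le-coop}, $G_\lambda''\le G_*''<0$ on the whole interval of existence. So $\gamma\notin\mathcal R$, which proves the upper bound.

Now fix $\sigma\in(0,\sigma_*)$. After its first zero, $G''$ stays positive, because $(\e^{\int G}G'')'>0$. From that zero on, $G$ is convex and $G'''\le1+CG''$ on bounded intervals, so the solution is global. As in \eqref{convex}, $G'$ returns to zero. Hence there is $X$ at which $G$, $G'$ and $G''$ are all positive.

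For small $\lambda$, consider the point $x=\lambda^{-1/4}X$. We have $u=O(\lambda^{1/2})$ on $[0,x]$, and at $x$ the solution is rising with
$$f=\lambda^{1/4}\big(G(X)+o(1)\big),\qquad r=O(\lambda^{3/4}).$$
So \eqref{trap} holds, and the type is (A). By Theorem \ref{thm-wall}, $|\gamma_-|>\sigma\lambda^{3/4}$ for small $\lambda$. \qed

\begin{lem}\label{le-bounds}
The reversed admissible solution satisfies $f>-2$ and $u\ge-2|\gamma_-|^{1/2}$.
\end{lem}

\pf The minimum of $f$ is $P$. Since the type is (H), Lemma \ref{le-comp} gives $P>\alpha_*>-2$.

By \eqref{basic}, $\e^Fw'$ decreases on $[0,x_1]$, and it is positive at $x_1$. So $w'>0$ and $|w|\le|\gamma_-|$ on $[0,x_1]$. Therefore
$$\tfrac12u(x_1)^2=\int_0^{x_1}uw\,\dd x\le|\gamma_-|\,|f(x_1)|\le2|\gamma_-|.$$
The minimum of $u$ is attained at $x_1$, which completes the proof. \qed

\subsection{Asymptotic Behavior toward the Mixing Layer}

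\noindent{\it\bfseries Proof of Theorem \ref{thm-limit}.}
In view of Proposition \ref{prop-sigma} and Lemma \ref{le-law}, only the convergence to $\Theta$ remains. Since $\gamma_-\to0$ and $\lambda\to0$, the solution $f$ tends to zero on bounded intervals. Hence $\xi\to\infty$.

Let $\lambda<\frac18$. By \eqref{barriers}, we have $0<w(\xi)<2$, and $r\ge\frac12$ on $[\xi,\infty)$. Thus
$$1-u(\xi+x)\le\e^{-x/2}\qquad\text{for }x\ge0.$$
Also $|u|<1$, and $|K'|\le2$ by \eqref{K}. So the functions $f(\xi+\cdot)$ are bounded in $C^3$ on each compact interval.

Let $\Theta$ be a subsequential limit in $C^2_{\mathrm{loc}}(\mathbb R)$. By Lemma \ref{le-bounds} and the bounds above,
$$\Theta'''+\Theta\Theta''=0,\quad \Theta\ge-2,\quad 0\le\Theta'\le1,\quad \Theta'(+\infty)=1,\quad \Theta(0)=1,\quad\Theta''(0)\ge0.$$
If $\Theta''(0)=0$, then $\Theta'\equiv1$, contradicting $\Theta\ge-2$. Hence $\Theta''>0$ everywhere. Since $\Theta$ is bounded below, $\Theta'(-\infty)=0$. So $\Theta$ solves \eqref{chapman}.

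It remains to show that \eqref{chapman} has at most one solution. Any solution is increasing, so $\Theta'''=-\Theta\Theta''$ has a fixed sign near each end of $\mathbb R$. Since $\Theta''$ is integrable, it tends to zero at both ends. As a function of $u=\Theta'$, the shear $w=\Theta''$ therefore satisfies
$$\frac{\dd w}{\dd u}=-\Theta,\qquad \frac{\dd^2w}{\dd u^2}=-\frac uw,\qquad w(0)=w(1)=0.$$
The difference of two positive solutions of this problem is strictly convex wherever it is positive. It therefore has no positive maximum, and $w(u)$ is unique. This determines $\Theta$ up to translation, and $\Theta(0)=1$ fixes the translation. Consequently the whole family converges. \qed

\end{document}
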